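\documentclass[10pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Tunable atomic filter at the transmission--bandwidth limit,\\
based on multi-frequency velocity-selective optical pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a gain-free atomic filter with homogeneous linewidth $\Gamma$ and
equivalent noise bandwidth $B$ has a transmission of at most
$\exp(-8\Gamma/\pi B)$, for any number of cells, magnetic fields and
polarization optics. The constant $8/\pi$ is sharp. When the Doppler width is
much larger than $\Gamma$, one optically pumped cell between crossed polarizers
approaches the limit, with transmission tending to unity, at any chosen
frequency in the Doppler profile. We also solve a simple version with three
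pump tones. For the D$_1$ line of $^{87}$Rb, a three-state rate model gives
81\% transmission and a 46~MHz linewidth, and the transmission stays above 80\%
under tuning. The work is theoretical.
\end{abstract}

A filter that extracts a weak signal from broadband background is judged by two
numbers. If $T(x)$ is its transmission at detuning $x$ from the signal, these
are $T_0=T(0)$ and the equivalent noise bandwidth $B=T_0^{-1}\int T(x)\,dx$.
Their ratio $T_0/B$ is the usual figure of merit~\cite{Kiefer}. Atomic filters
have so far traded one against the other. Faraday filters reach $T_0=70$--$77\%$
with $B\approx1$~GHz~\cite{Zielinska,Zentile1}. A cascade with an oblique
magnetic field reaches 42\% with $B=181$~MHz, or 2.4~GHz$^{-1}$, the best value
known to us without a pump~\cite{Logue}. Velocity-selective pumping gives
narrower, tunable passbands. Turner \textit{et al.}~\cite{Turner} obtained 9.5\%
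with a linewidth of 170~MHz, and Cer\`e \textit{et al.}~\cite{Cere} obtained
14.6\% with 80~MHz on resonance with a ground-state transition. Later
calculations for the latter kind of filter gave about 34\%~\cite{Peng}, and
polarization rotation by quantum interference has given 33\%~\cite{Tan}.
Cold-atom filters come close to the natural linewidth, with transmissions below
20\%~\cite{Zhuang,Guan}.

Some trade-off is expected. The loss of a microwave resonator filter grows
inversely with its bandwidth~\cite{Cohn}, and numerical optimization shows that
homogeneous broadening degrades Faraday filters~\cite{Zentile2}. Logue
\textit{et al.}~\cite{Logue} point out, however, that no fundamental limit had
been identified for atomic filters.

In this letter we find that limit and a filter that approaches it. Write
$L=\ln(1/T_0)$ and let $\Gamma=2\gamma$ be the homogeneous full width. We first
prove that
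\begin{equation}\label{eq:main}
 B\,L\ \geq\ \frac{8}{\pi}\,\Gamma .
\end{equation}
We then show that the arrangement of Cer\`e \textit{et al.}, with suitable pump
spectra and optical depth, comes arbitrarily close to equality when the Doppler
width is large compared with $\Gamma$. Finally we work out a three-tone version
for rubidium.

Consider a dilute vapor between crossed polarizers, probed by weak light. We
label each velocity class by the detuning $v$ of its resonance from the signal.
Let $a_R(v),a_L(v)\geq0$ be the optical depth profiles for the two circular
polarizations before homogeneous broadening. The transmitted amplitude is
\begin{equation}\label{eq:phi}
 t=\tfrac12\left(e^{i\phi_R}-e^{i\phi_L}\right),\qquad
 \phi_{R,L}(x)=\frac1{2\pi}\int\frac{a_{R,L}(v)\,dv}{v-x-i\gamma}.
\end{equation}
In terms of the mean absorption $A=\im(\phi_R+\phi_L)$ and the complex rotation
angle $\theta=(\phi_R-\phi_L)/2$,
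\begin{equation}\label{eq:T}
 T=|t|^2=e^{-A}\left[\sin^2(\re\theta)+\sinh^2(\im\theta)\right].
\end{equation}
The filter of Ref.~\cite{Cere} is purely dichroic at its peak. There
$\re\theta=0$, and $T_0$ cannot exceed $1/4$. We will instead empty the resonant
velocity class and give opposite orientations to the classes on its two sides,
so that $\re\theta(0)=\pi/2$ with little absorption. This imitates a line-center
Faraday filter~\cite{Chen}, with Doppler shifts in place of Zeeman shifts.

The limit holds for a much wider class of devices. We allow any succession of
dilute atomic media and passive optical elements whose frequency dependence,
including differential delay, is negligible. In each medium the Jones vector
obeys
\begin{equation}\label{eq:jones}
 \frac{d\boldsymbol E}{d\ell}=iK\boldsymbol E,\qquad
 K=\sum_k\int\frac{dM_k(v,\ell)}{v-x-i\gamma_k}.
\end{equation}
Here $k$ runs over the transitions, with half-widths $\gamma_k\geq\gamma$. The
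matrix weights $M_k$ are finite, and they are positive semidefinite when no
transition is inverted. Magnetic fields, populations and velocity distributions
are otherwise arbitrary. For complex $x$ with $\im x>-\gamma$,
\[
 \frac{K-K^\dagger}{2i}
 =\sum_k\int\frac{(\gamma_k+\im x)\,dM_k}{|v-x-i\gamma_k|^2}\ \geq\ 0 ,
\]
so $|\boldsymbol E|$ does not grow along the beam. Let $t(x)$ be the output
amplitude in the mode in which the signal emerges. Then $t$ is analytic and
$|t|\leq1$ throughout the half-plane $\im x>-\gamma$. This is the only property
we use. Light leaving in other modes raises $T(x)$ without changing $T_0$, so it
suffices to treat $T=|t|^2$. Representing uniform dissipation by a shift of the
complex frequency is a classical device of network theory~\cite{Bode}.

We claim that, if $T_0>0$, then for every $\xi>0$
\begin{equation}\label{eq:sum}
 \int_{|x|>\xi}\ln\frac{T_0}{T(x)}\,\frac{dx}{x^2}\ \leq\ \frac{\pi L}{\gamma}.
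\end{equation}
This is related to Bode's attenuation--phase integrals~\cite{Bode}. The
important point is that the interval $|x|<\xi$ can be removed for any $\xi$,
whatever the zeros of $t$.

By the canonical factorization theorem~\cite{Garnett}, a nonzero analytic
function bounded by one in a half-plane is a Blaschke product times a zero-free
function bounded by one. Minus the logarithm of the modulus of the second factor
is a nonnegative harmonic function, and so has a Poisson representation. If the
zeros of $t$ are $x_n+i(y_n-\gamma)$, with $y_n>0$, this gives for real $x$
\begin{equation}\label{eq:fact}
 -\ln T(x)=C_0+\int\frac{\gamma\,dm(x')}{(x-x')^2+\gamma^2}
 +\sum_n\ln\frac{(x-x_n)^2+(\gamma+y_n)^2}{(x-x_n)^2+(\gamma-y_n)^2},
\end{equation}
with a constant $C_0\geq0$ and a positive measure $m$. All terms are
nonnegative, so sums and integrals can be interchanged. It is therefore enough
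to show that each term $f$ satisfies
\begin{equation}\label{eq:J}
 J(\xi)\equiv\int_\xi^\infty\frac{f(x)+f(-x)-2f(0)}{x^2}\,dx
 \ \leq\ \frac{\pi}{\gamma}f(0).
\end{equation}
This is clear for the constant. A zero contributes
\[
 f(x)=\ln\frac{(x-x_0)^2+q^2}{(x-x_0)^2+p^2},\qquad
 0\leq p<q,\quad p+q\geq2\gamma ,
\]
where $p^2+x_0^2>0$ because $T_0>0$. The numerator in Eq.~\eqref{eq:J} is then
$\ln(Q_q/Q_p)$, with
\[
 Q_p(x)=\left|1+\frac{x^2}{(p+ix_0)^2}\right|^2
 =1+\frac{2(p^2-x_0^2)x^2+x^4}{(p^2+x_0^2)^2}.
\]
The difference $Q_q-Q_p$ has the form $x^2(c_1-c_2x^2)$ with $c_2>0$. The
integrand thus changes sign at most once and is negative at large $x$, so
$J(\xi)\leq\max\{J(0),0\}$. To find $J(0)$ we use
$\int_0^\infty x^{-2}\ln|1+x^2/\zeta^2|\,dx=\pi\re(1/\zeta)$, valid for
$\re\zeta\geq0$, $\zeta\neq0$. It gives
\[
 J(0)=\frac{2\pi(q-p)(x_0^2-pq)}{(q^2+x_0^2)(p^2+x_0^2)}
 \leq\frac{2\pi(q-p)}{q^2+x_0^2}
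 \leq\frac\pi\gamma\,\frac{q^2-p^2}{q^2+x_0^2}
 =\frac\pi\gamma\left(1-e^{-f(0)}\right)\leq\frac\pi\gamma f(0).
\]
The Lorentzian in Eq.~\eqref{eq:fact} is the bounded limit of $f/4y$ for
$p=\gamma-y$, $q=\gamma+y$ and $y\to0$, so it too satisfies Eq.~\eqref{eq:J}.
This proves Eq.~\eqref{eq:sum}.

Now multiply Eq.~\eqref{eq:sum} by $2\xi$ and integrate over $0<\xi<b$:
\[
 \int\psi\ln\frac{T_0}{T}\,dx\leq\frac{\pi b^2L}{\gamma},\qquad
 \psi(x)=\min\{1,\,b^2/x^2\}.
\]
The inequality $y\geq1+\ln y$, with $y=T/(T_0\psi)$, gives
$T/T_0\geq\psi-\psi\ln\psi-\psi\ln(T_0/T)$. Since
$\int\psi\,dx=-\int\psi\ln\psi\,dx=4b$, we obtain
\begin{equation}
 B\ \geq\ 8b-\pi b^2L/\gamma\qquad\text{for all }b>0 .
\end{equation}
If $B$ is finite this forces $L>0$, and the choice $b=4\gamma/\pi L$ yields
Eq.~\eqref{eq:main}. The proof also identifies the passband to aim for. It is
$\psi$, a flat top with inverse-square wings.

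To produce this passband we shape the velocity distribution by optical pumping,
as has been done for quantum memories in warm vapor~\cite{Main}. The signal is on
the $F=2\to F'=1$ component of the $^{87}$Rb D$_1$ line, at an offset $\delta$
from the Doppler center. Then
\[
 a_{R,L}(v)=\alpha\,g(v)\,s_{R,L}(v),\qquad
 g(v)=e^{-(v+\delta)^2/2\sigma^2},\qquad
 s_{R,L}=\rho_{\pm2}+\tfrac12\rho_{\pm1}+\tfrac16\rho_0 .
\]
Here $\rho_m$ are the populations of the $F=2$ sublevels, $\sigma$ is the rms
Doppler width, and $\alpha$ is the optical depth of the fully polarized vapor.
We use three mutually incoherent pumps. Pump $0$ is unpolarized and drives
$F=2\to F'=2$, which shelves atoms in $F=1$. Pumps $+$ and $-$ have opposite
circular polarizations. Each drives $F=1\to F'=2$ and $F=2\to F'=2$ in a fixed
proportion, which collects atoms in $m=\pm2$. If pump $j$ has the spectrum
$r_j$, as a function of the velocity class addressed, its rate is
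\begin{equation}\label{eq:rates}
 R_j(v)=\frac\gamma\pi\int\frac{r_j(v')\,dv'}{(v-v')^2+\gamma^2}.
\end{equation}
The pumps thus have the same finite velocity resolution as the probe. We take
the steady state of the low-saturation rate equations for all eight ground
sublevels. We neglect ground-state relaxation and treat the hyperfine lines as
isolated. Only the ratios of the rates then matter.

Three properties of this steady state are needed.
\begin{enumerate}
\item[(i)] Pump $0$ transfers atoms from every $F=2$ sublevel to $F=1$, and only
pumps $\pm$ return them. Balancing the two fluxes gives
$s_{R,L}\leq C(R_++R_-)/R_0$ for a constant $C$.
\item[(ii)] If $R_+>0$, the sublevel $m=2$ can be reached from all others. The
steady state is then unique, depends continuously on the rates, and has
$\rho_2>0$. The mirror statement holds if $R_->0$. Together with (i), this makes
$s_{R,L}$ continuous wherever the rates are not all zero.
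\item[(iii)] For $R_+=R_-$ we have $s_R=s_L$. By (i) and (ii), varying $R_0$
takes this common value through a whole interval $[0,s_*]$, where $s_*>0$ is its
value at $R_0=0$. Pump $+$ alone gives $(s_R,s_L)=(1,0)$. A small fixed admixture
of pump $-$ therefore gives values $(s_1,s_2)$ with $s_1>s_2>0$.
\end{enumerate}

Fix $\sigma$, $\delta$ and a small $\epsilon>0$, and set $b=\epsilon^3\sigma$
and $d=\epsilon^2\sigma$. Take $\alpha$ to be a constant multiple of
$\ln(1/\epsilon)$ such that $\alpha g(v)\min\{s_*,s_2\}\geq4\ln(1/\epsilon)$ for
$|v|\leq\sigma$. Let $a^0_{R,L}$ be the profiles that would result if $R_j$ were
equal to $r_j$. For $|v|<b$ we put $r_0=1/\epsilon$ and $r_\pm=0$, so that
$a^0_{R,L}=0$. Elsewhere we normalize $r_0+r_++r_-=1$ and choose as follows.
\begin{itemize}
\item For $b<|v|<d$, take $r_+=r_-$ with the smallest $r_0$ for which
$a_R^0=a_L^0=2\ln(|v|/b)$. This is possible by (iii), and it shapes the
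passband.
\item For $d<|v|<d'$, take $r_0=0$ and the mixture that gives $(s_1,s_2)$ for
$v>0$ and $(s_2,s_1)$ for $v<0$. This rotates the signal. The edge $d'$ is fixed
by
\begin{equation}\label{eq:rot}
 \frac{\alpha(s_1-s_2)}{4\pi}\int_{d<|v|<d'}\frac{g(v)}{|v|}\,dv=\frac\pi2 .
\end{equation}
Since $\alpha$ grows as $\epsilon\to0$, we have $d'<2d$ for small $\epsilon$.
\item For $|v|>d'$, take $r_0=0$ and $r_+=r_-$. This makes the vapor absorbing
and free of dichroism.
\end{itemize}

We now let $\gamma\to0$ with these spectra fixed. By Eq.~\eqref{eq:rates},
$R_j\to r_j$ almost everywhere. Hence $a_{R,L}\to a^0_{R,L}$ almost everywhere,
and the profiles are dominated by $\alpha g$. Atoms left in the central hole
need a separate estimate, because they absorb resonantly. For $|v|<b/2$ and
$\gamma<b/2$, Eq.~\eqref{eq:rates} gives $R_\pm\leq4\gamma/\pi b$ and
$R_0\geq1/(2\epsilon)$. By (i), $a_{R,L}\leq C'\alpha\epsilon\gamma/b$ there,
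with $C'=16C/\pi$. These atoms add at most the same amount to $A(0)$, and a
vanishing amount to $\re\theta(0)$. For $|v|>b/2$ we use dominated convergence.
Equation~\eqref{eq:rot} gives $\re\theta(0)\to\pi/2$, and we make this exact by
rescaling $\alpha$ by a factor that tends to one. Then $L\leq A(0)$ by
Eq.~\eqref{eq:T}, and
\begin{equation}\label{eq:Lup}
 \limsup_{\gamma\to0}\frac L\gamma
 \leq\frac2\pi\int_b^\infty\frac{2\ln(v/b)}{v^2}\,dv
 +\frac{2\alpha}{\pi d}+\frac{C'\alpha\epsilon}{b}
 =\frac4{\pi b}\left[1+O\!\left(\epsilon\ln\tfrac1\epsilon\right)\right].
\end{equation}
In particular, $T_0\to1$.

For the bandwidth, note that the profiles also converge in mean square. The
Cauchy integral in Eq.~\eqref{eq:phi} is bounded in that norm uniformly in
$\gamma$, so $\phi_{R,L}$ converge in mean square to boundary values
$\phi_{R,L}^0$ with $2\im\phi^0_{R,L}=a^0_{R,L}$. Because
$|e^{i\phi}-e^{i\phi'}|\leq|\phi-\phi'|$ in the upper half-plane, $t$ converges
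in the same sense to a function $t^0$ with
\[
 |t^0|\leq\tfrac12\left(e^{-a_R^0/2}+e^{-a_L^0/2}\right),\qquad
 |t^0|\leq|\theta^0| .
\]
The first bound gives $|t^0|^2\leq\psi$ for $|x|<d$, and
$|t^0|^2\leq\epsilon^4$ for $d<|x|<\sigma$. For $|x|>\sigma\geq4d$ we use the
second. The dichroism is confined to $|v|<2d$, so Eq.~\eqref{eq:rot} gives
$|\theta^0|\leq2\pi d/|x|$. Thus
\begin{equation}\label{eq:Bup}
 \lim_{\gamma\to0}B\leq4b+2\sigma\epsilon^4+\frac{8\pi^2d^2}{\sigma}
 =4b\,[1+O(\epsilon)].
\end{equation}
By Eqs.~\eqref{eq:Lup} and \eqref{eq:Bup}, $BL/\Gamma$ comes as close to $8/\pi$
as desired once $\Gamma/\sigma$ is small enough. The constant in
Eq.~\eqref{eq:main} is therefore the best possible, and a single cell approaches
it at every offset $\delta$.

Much of this improvement is available at the actual Doppler width of rubidium,
with each pump addressing only one velocity class. We place pump $0$ at $v=0$ and
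pumps $\pm$ at $v=\pm\Delta$. To obtain closed forms we now use a three-state
model, in which each pump transfers any atom to its own dark state ($F=1$, $m=2$
or $m=-2$) at the rate $R_j$. The populations are then $R_j/\sum_kR_k$. In units
with $\Delta=1$ we choose
\[
 R_0=\frac{2R}{v^2+\gamma^2},\qquad R_\pm=\frac{R}{(v\mp1)^2+\gamma^2},
\]
which gives
\begin{equation}\label{eq:pop}
 s_{R,L}=\frac{(v^2+\gamma^2)\,[(v\pm1)^2+\gamma^2]}{D(v)},\qquad
 D(v)=4v^4-(2-8\gamma^2)v^2+2(1+\gamma^2)(1+2\gamma^2).
\end{equation}
At $x=0$ the factor $v^2+\gamma^2$ cancels the resonant denominator in
Eq.~\eqref{eq:phi}. With $I_n=\int g\,v^nD^{-1}dv$ we find
$\re\theta(0)=\alpha I_2/\pi$ and
$A(0)=(\alpha\gamma/\pi)[I_2+(1+\gamma^2)I_0]$. For $\alpha=\pi^2/(2I_2)$,
therefore,
\begin{equation}\label{eq:three}
 L\ \leq\ \frac{\pi\gamma}{2}\left[1+(1+\gamma^2)\frac{I_0}{I_2}\right],
\end{equation}
with equality when $\delta=0$.

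For $^{87}$Rb at $76\,^\circ$C we have $\Gamma=5.75$~MHz and $\sigma=230$~MHz.
We take $\Delta=57.5$~MHz, so that $\gamma=1/20$ and $\sigma=4$, and begin with
$\delta=0$. For $g=1$ the integrals are elementary and equal $1.1509$ and
$0.8168$. Using $g\leq1$, $D\geq3.5\,v^4$ and
$\int(1-g)v^{-2}dv=\sqrt{2\pi}/\sigma$, we obtain $I_0<1.151$ and $I_2>0.636$.
Equation~\eqref{eq:three} then guarantees $T_0>0.80$. The precise values follow
from partial fractions and
$\int g\,(v^2+\zeta^2)^{-1}dv=(\pi/\zeta)\,w(i\zeta/\sqrt2\sigma)$, where
$\re\zeta>0$ and $w$ is the Faddeeva function. They are $I_0=1.128$ and
$I_2=0.667$, so that
\[
 T_0=0.809,\qquad\alpha=7.40 .
\]
This optical depth is comparable to the value of about 5 measured for the
polarized vapor in Ref.~\cite{Cere}.

The whole spectrum follows in the same way. Put $z=x+i\gamma$ and write
$s(v)=s(z)+[s(v)-s(z)]$ in Eq.~\eqref{eq:phi}. The first part involves
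$\int g\,(v-z)^{-1}dv=i\pi W$, with $W=w(z/\sqrt2\sigma)$. The second part is
divisible by $v-z$ and involves only $I_0$ and $I_2$. The result is
\begin{align}
 A&=\alpha\im\frac{i(z^2+\gamma^2)(z^2+1+\gamma^2)W+z(1.155-0.554z^2)}{D(z)},
 \label{eq:A}\\
 \theta&=\alpha\,\frac{iz(z^2+\gamma^2)W+0.430+0.301z^2}{D(z)} .\label{eq:th}
\end{align}

\begin{table}[ht]
\centering
\begin{tabular}{cccc@{\qquad}cccc}
\hline
$x/\Delta$&$A$&$\theta$&$T$&$x/\Delta$&$A$&$\theta$&$T$\\
\hline
0   &0.21&$1.57$      &0.809&1  &3.34&$0.98+1.63i$ &0.238\\
0.25&0.47&$1.69+0.12i$&0.624&4/3&3.02&$0.29+1.42i$ &0.191\\
0.4 &0.94&$1.84+0.32i$&0.406&2  &2.24&$-0.14+0.89i$&0.111\\
0.5 &1.41&$1.91+0.55i$&0.301&4  &1.23&$-0.23+0.29i$&0.040\\
0.75&2.77&$1.69+1.30i$&0.241&8  &0.26&$-0.11+0.03i$&0.010\\
\hline
\end{tabular}
\caption{\label{tab}Spectrum of the three-tone filter, evaluated by hand from
Eqs.~\eqref{eq:T}, \eqref{eq:A} and \eqref{eq:th}. The transmission is even in
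$x$.}
\end{table}

Table~\ref{tab} shows a full width at half maximum of $0.80\Delta=46$~MHz.
Simpson's rules, applied in $x$ for $x\leq1$ and in $1/x$ beyond, give the
estimate $B\approx2.1\Delta\approx120$~MHz. At this bandwidth
Eq.~\eqref{eq:main} allows at most 89\% transmission, so the three-tone filter
is about eight percentage points from the limit. Its figure of merit is about
6.7~GHz$^{-1}$. These values refer to the isolated line. As in Ref.~\cite{Cere},
there is a second passband at $F'=2$, where the line strength for $m=\pm2$ is
three times smaller. Repeating the estimate with $A/3$ and $\theta/3$ suggests
that it adds roughly 50~MHz to $B$ if it is not blocked. Outside the Doppler
profile, $\theta\simeq-\alpha(I_4+\gamma^2I_2)/(\pi x^2)$, where $I_4=2.27$
follows from $\int g\,dv=\sqrt{2\pi}\sigma$ and the form of $D$. The line thus
leaks about $4\times10^{-6}$ at 3~GHz, less than the $10^{-5}$ of the polarizers
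in Ref.~\cite{Cere}.

The filter is tuned by shifting the three tones together. Only the even part of
$g$ enters $I_0$ and $I_2$, and an offset $\delta$ multiplies it by
$e^{-\delta^2/2\sigma^2}\cosh(v\delta/\sigma^2)$. The ratio $I_2/I_0$ is the mean
of $v^2$ with weight $g/D$, and a factor that increases with $|v|$ cannot lower
this mean. Hence Eq.~\eqref{eq:three} gives $T_0>0.80$ for every $\delta$. The
optical depth required is at most $e^{\delta^2/2\sigma^2}$ times its value at
$\delta=0$, and so stays below 13 over $\pm230$~MHz. The widths quoted above are
for $\delta=0$.

Ground-state relaxation can be included in the same model. Let atoms return at a
rate $\kappa$ to the thermal state, where $s_{R,L}=5/24$. Each $s$ in
Eq.~\eqref{eq:pop} becomes $(s+5\mu/24)/(1+\mu)$, where
\[
 \mu=\frac{\kappa}{\sum_jR_j}\leq\frac{v^2+\gamma^2}{v_c^2},\qquad
 v_c^2=\frac{2R}{\kappa}.
\]
For $\delta=0$, Jensen's inequality with weight $gv^2/D$ shows that the rotation
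is restored by raising $\alpha$ by a factor of at most
$1+(I_4/I_2+\gamma^2)/v_c^2$. Relaxation increases $(s_R+s_L)/2$ only where it is
below $5/24$, which requires $|v|<0.54$, and then by at most $5\mu/24$. Hence
$L\leq(1+3.41/v_c^2)(0.212+0.027/v_c^2)$. If pump $0$ outpaces relaxation out to
$v_c=3$, or about 170~MHz, the transmission is still at least 74\%.

The rubidium figures are predictions of the three-state model and have not been
measured. The model omits the intermediate Zeeman sublevels, excitation of other
hyperfine lines by the pumps, radiation trapping and window losses. It also
omits saturation, which will matter at the intensities needed to overcome
transit relaxation in a small cell. Equation~\eqref{eq:main} does not depend on
any pumping model. It excludes gain and narrow cavities, and it does not
constrain filters based on two-photon coherence, such as that of
Ref.~\cite{Tan}, in terms of the optical linewidth. We have shown that its
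constant is optimal, but not that equality is reached at finite $B/\Gamma$.

In conclusion, the homogeneous linewidth limits the transmission of an atomic
filter to $\exp(-8\Gamma/\pi B)$. A noise bandwidth below $\Gamma$ therefore
requires $T_0<e^{-8/\pi}\approx8\%$, and the figure of merit cannot exceed
$\pi/(8e\Gamma)$, about 25~GHz$^{-1}$ on the rubidium D$_1$ line. Doppler
broadening imposes no further penalty at high transmission, since one hot cell
with shaped pumps approaches the limit when the Doppler profile is wide. With
three pump tones, the model predicts 81\% transmission and a 46~MHz linewidth,
compared with the 14.6\% and 80~MHz measured with a single pump~\cite{Cere}, and
the filter remains resonant and tunable.

\end{document}
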